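\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{Exact Limits of Drag Reduction by Polymers in Wall Bounded
Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine without closure the largest drag reduction that Hookean
polymers can produce. At any Reynolds and Weissenberg numbers, no
channel or pipe flow carries more fluid than the laminar flow with the
total viscosity of the solution. This maximum is attained and is
independent of the relaxation times. A second exact inequality, valid
also for finitely extensible polymers, replaces the effective viscosity
approximation. It bounds their friction factor uniformly in both
numbers and, given one-sided forms of the usual turbulence estimates,
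turns the logarithmic ``maximum drag reduction'' (MDR) law into a lower
bound on the flow rate. In a mean field model with strong streamwise
stretching we prove that the MDR profile attracts all solutions.
\end{abstract}
\maketitle

A small amount of dissolved polymer can remove most of the friction of
a turbulent pipe or channel flow. In experiments the effect usually
saturates on a curve that does not depend on the additive, Virk's
``maximum drag reduction (MDR) asymptote'' \cite{75Vir}. L'vov,
Pomyalov, Procaccia and Tiberkevich \cite{04LPPT} obtained its
logarithmic form by representing the polymers as a viscosity that
depends on the distance from the wall, and closing the balance
equations with dimensional estimates. Benzi {\em et al.} \cite{05BDLP}
identified the asymptote with the edge of existence of turbulent
solutions of this closure, and computed its slope from Newtonian data;
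see \cite{08PLB} for a review. Neither argument gives a bound on
solutions of the viscoelastic equations. The distinction matters,
because the asymptotic state has since been linked to elasto-inertial
turbulence \cite{13Sam}, in which polymers feed the fluctuations, and
because the asymptote has been exceeded in the laboratory \cite{18CLH}.

Rigorous results are few. For a Newtonian fluid laminar flow has the
least drag \cite{42Tho}, and also the least total power consumption
when control is applied \cite{09Bew,09FSK}. With polymers this argument
only compares the flow to the laminar flow of the {\em pure solvent}.
Sharper comparisons are known for laminar states \cite{20MBS}, but the
standard energy method fails even at small Reynolds numbers
\cite{06DES}, and global stability has been proven only in a restricted
range of parameters \cite{24BW}. Upper bounds on the drag of a Hookean
solution in Couette flow were found recently \cite{26CCW}. At large
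Reynolds numbers they require the Weissenberg number to fall like the
inverse Reynolds number, and the strongly elastic regime has been posed
as an open challenge \cite{26Gol}.

In this Letter we keep all the fluctuations of the polymer stress and
find the exact maximum of drag reduction for Hookean chains,
Eq.~(\ref{max}). The main step is to show that no incompressible motion
can deliver a given flow rate with less polymer stretching than
Poiseuille flow. We then derive an exact inequality in the opposite
direction, Eq.~(\ref{floor}). It yields a drag bound for finitely
extensible polymers at all Weissenberg numbers, and it recovers the MDR
slope from weaker assumptions than those of Ref.~\cite{04LPPT}. Last,
we return to the mean field approximation of that work and obtain its
velocity profile with no turbulence closure.

Consider a fluid of unit density between no-slip walls at $y=0$ and
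$y=2L$, periodic in the streamwise and spanwise directions with
arbitrary periods $L_x$ and $L_z$. It is driven along $x$ by a constant
pressure gradient $p'>0$. Let $\nu_0>0$ be the viscosity of the
solvent, $\nu_p>0$ that of the polymer, and $\nu_1\equiv\nu_0+\nu_p$.
Wall units, marked by $+$, are based on $\sqrt{p'L}$ and $\nu_1$:
\begin{equation}
\RE\equiv \frac{L\sqrt{p'L}}{\nu_1}\,,\quad
y^+\equiv \frac{y\,\RE}{L}\,,\quad V^+\equiv \frac{V}{\sqrt{p'L}}\ .
\end{equation}
For the mean velocity $V(y)$ the result of Ref.~\cite{04LPPT} is
\begin{equation}\label{MDR}
V^+=\kappa^{-1}\ln(e\kappa y^+)\,,\qquad y^+\ge\kappa^{-1}\,,
\end{equation}
which is Virk's law when $\kappa^{-1}=11.7$. The corresponding bulk
velocity grows like $\kappa^{-1}\ln\RE$.

The velocity $\B U$, with $\B\nabla\cdot\B U=0$, and the conformation
tensor $\B R$ obey \cite{87BCAH}
\begin{eqnarray}
\frac{D\B U}{Dt}&=&-\B\nabla p+p'\hat{\B x}+\nu_0\nabla^2\B U
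+\B\nabla\cdot\B{\C T}\,,\label{NS}\\
\frac{D\B R}{Dt}&=&\B\omega\B R+\B R\B\omega^T
-\frac{\B{\C T}}{\nu_p}\,,\label{R}\\
\B{\C T}&=&\frac{\nu_p}{\tau}\,(f\B R-\B 1)\ .\label{T}
\end{eqnarray}
Here $D/Dt$ is the material derivative,
$\omega_{ij}\equiv\partial_jU_i$, and $\tau$ is the relaxation time, so
that $\tau^+$ is a Weissenberg number. Hookean dumbbells (the Oldroyd-B
model) have $f=1$. Finitely extensible ones (the FENE-P model) have
$f=(1-\tr\B R/b)^{-1}$ and $\tr\B R<b$. Throughout, a solution means
one that is smooth for all $t\ge0$, with $\B R$ positive definite. No
restriction is placed on its size.

We write $[g]$ for the volume average of $g$ and
$\|g\|^2\equiv[\,|g|^2]$. An overbar is the limit of the time average
over $(0,t_n)$, along any sequence $t_n\to\infty$ for which the
averages in question converge. The instantaneous and mean bulk
velocities are
\begin{equation}
Q(t)\equiv[U_x]\,,\qquad V_b\equiv\overline Q\ .
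\end{equation}
The friction factor is $2/(V_b^+)^2$, so reducing the drag means
raising $V_b$.

We begin with Hookean polymers. Multiply Eq.~(\ref{NS}) by $\B U$, add
$\nu_p/2\tau$ times the trace of Eq.~(\ref{R}), and average over the
volume. The exchange terms cancel, and the energy
$E\equiv\|\B U\|^2/2+\nu_p[\tr\B R]/2\tau$ satisfies
\begin{equation}\label{E}
\frac{dE}{dt}=p'Q-\nu_0\|\B\nabla\B U\|^2
-\frac{\nu_p}{2\tau^2}\,[\tr\B R-3]\ .
\end{equation}
Poincar\'e's inequality gives $dE/dt\le c_1-c_2E$ with positive
constants. Hence $E$ and $Q$ are bounded, every term in
Eq.~(\ref{E}) has bounded time averages, and
\begin{equation}\label{EB}
p'V_b=\nu_0\overline{\|\B\nabla\B U\|^2}
+\frac{\nu_p}{2\tau^2}\,\overline{[\tr\B R-3]}\ .
\end{equation}
The solvent term is treated as in the Newtonian case. If $g$ vanishes
on both walls, integration by parts gives $[g]=[(L-y)\partial_yg]$.
Since $[(L-y)^2]=L^2/3$, the Cauchy--Schwarz inequality yields
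\begin{equation}\label{tors}
\|\B\nabla g\|^2\ge 3[g]^2/L^2\ .
\end{equation}
The same integration by parts shows that
\begin{equation}\label{solv}
\overline{\|\B\nabla\B U\|^2}=\frac{3V_b^2}{L^2}
+\overline{\|\B\nabla(\B U-\B U_P)\|^2}\,,
\end{equation}
where $\B U_P\equiv 3V_b\,y(2L-y)\hat{\B x}/2L^2$ is the parabolic
profile with bulk velocity $V_b$.

The polymer term is the difficulty. At a given instant $\B R$ is
independent of $\B U$, so no inequality between equal-time fields can
relate it to the flow rate. We therefore apply Eq.~(\ref{tors}) to the
displacement of the fluid over a finite time. Fix $0\le s\le t$, and
let $\B X(\B a,t')$ be the trajectory of the particle that is at $\B a$
at time $t-s$. Define
\begin{equation}\label{d}
\B d(\B a)\equiv\int_{t-s}^t\B U\big(\B X(\B a,t'),t'\big)\,dt'\,,
\end{equation}
and the deformation gradient
$(F_s)_{ij}\equiv\delta_{ij}+\partial d_i/\partial a_j$. With its
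starting time held fixed, this matrix evolves by
$D\B F/Dt=\B\omega\B F$. Equation (\ref{R}) thus has the classical
solution \cite{64Lod}
\begin{equation}\label{Lodge}
\B R(t)=e^{-t/\tau}\B F_t\B R(0)\B F_t^T
+\int_0^t\frac{ds}{\tau}\,e^{-s/\tau}\B F_s\B F_s^T\,,
\end{equation}
in which all the factors refer to the same trajectory.

Two properties of $\B d$ hold however chaotic the flow is. First,
$\B d$ is periodic in $a_x$ and $a_z$ and vanishes on the walls. Each
of its first derivatives therefore has zero volume average, and for
each $i$ (not summed)
\begin{equation}\label{null}
[(\B F_s\B F_s^T)_{ii}]=1+\|\B\nabla d_i\|^2\ .
\end{equation}
This loss of the cross term is familiar from neo-Hookean elasticity.
Second, the flow preserves volume. Averages over initial and current
positions are then equal, and Eq.~(\ref{d}) gives
\begin{equation}\label{flux}
[d_x]=\int_{t-s}^tQ(t')\,dt'\equiv A(t,s)\ .
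\end{equation}
We average Eq.~(\ref{Lodge}) over the volume and drop its first term,
which is positive definite. Equations (\ref{null}), (\ref{flux}) and
(\ref{tors}), the last with $g=d_x$, lead to
\begin{equation}\label{Rt}
[R_{xx}](t)\ge\int_0^t\frac{ds}{\tau}\,e^{-s/\tau}
\Big(1+\frac{3A^2(t,s)}{L^2}\Big)\,,
\end{equation}
and to $[R_{yy}],[R_{zz}]\ge1-e^{-t/\tau}$. For fixed $s$,
\[
\frac1{t_n}\int_s^{t_n}\!A^2\,dt\ge
\Big(\frac1{t_n}\int_s^{t_n}\!A\,dt\Big)^2\longrightarrow s^2V_b^2\,,
\]
where the limit holds because $Q$ is bounded. Now average
Eq.~(\ref{Rt}) over time, exchange the integrations, and apply Fatou's
lemma to the integral over $s$. With
$\int_0^\infty s^2e^{-s/\tau}ds/\tau=2\tau^2$ we find
\begin{equation}\label{stretch}
\overline{[R_{xx}]}\ge1+\frac{6\tau^2V_b^2}{L^2}\,,\quad
\overline{[R_{yy}]}\ge1\,,\quad\overline{[R_{zz}]}\ge1\ .
\end{equation}
In steady Poiseuille flow $R_{xx}=1+2(\tau\partial_yU_x)^2$ and
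$R_{yy}=R_{zz}=1$, and all three relations are equalities.

Substituting Eq.~(\ref{solv}) in Eq.~(\ref{EB}) and regrouping gives
the identity
\begin{eqnarray}\label{id}
&&p'V_b-\frac{3\nu_1V_b^2}{L^2}
=\nu_0\overline{\|\B\nabla(\B U-\B U_P)\|^2}\\ \nonumber
&&\qquad\qquad+\frac{\nu_p}{2\tau^2}
\Big(\overline{[\tr\B R]}-3-\frac{6\tau^2V_b^2}{L^2}\Big)\ .
\end{eqnarray}
By Eq.~(\ref{stretch}) both terms on the right are nonnegative. We have
thus proven that {\em every solution of the Hookean equations, for all
$\RE$, $\tau$, $\nu_p/\nu_0$, $L_x$ and $L_z$, satisfies}
\begin{equation}\label{max}
V_b\le\frac{p'L^2}{3(\nu_0+\nu_p)}\,,\quad\text{i.e.,}\quad
V_b^+\le\frac{\RE}{3}\ .
\end{equation}
The laminar solution attains this value, so the bound cannot be
improved for any choice of the parameters. It is smaller than the
pure-solvent bound by the factor $\nu_0/\nu_1$. Equation (\ref{id})
also describes the flows that come close to it. If
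$V_b^+=(1-\eta)\RE/3$, then
\[
\nu_0\overline{\|\B\nabla(\B U-\B U_P)\|^2}
+\frac{\nu_p}{2\tau^2}\overline{[R_{yy}+R_{zz}-2]}\le\eta\,p'V_b\ .
\]
Any sustained fluctuation and any excess transverse stretching
therefore costs flow rate, whether its origin is inertial or elastic.

The relaxation time has dropped out of Eq.~(\ref{max}), and the result
is universal in a wider sense as well. A Rouse or Zimm chain is a sum
of Hookean modes \cite{87BCAH}. Each mode adds its own term to
Eq.~(\ref{EB}) and obeys Eq.~(\ref{stretch}), so Eq.~(\ref{max}) holds
with $\nu_p$ the sum of the modal viscosities. For a straight duct of
any smooth cross section, let $-\nabla^2\psi=1$ with $\psi=0$ on the
wall. Then $[g]=[\B\nabla\psi\cdot\B\nabla g]$ and
$\|\B\nabla\psi\|^2=[\psi]$, and the proof goes through with $L^2/3$
replaced by $[\psi]$. In plane Couette flow with imposed shear rate
$\gamma$, Eq.~(\ref{null}) still holds and
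$[\partial d_x/\partial a_y]=\gamma s$. Hence
$\|\B\nabla d_x\|^2\ge\gamma^2s^2$, and the mean power per unit mass is
at least the laminar value $\nu_1\gamma^2$. Finally,
Eq.~(\ref{stretch}) used the momentum equation only to bound $Q$. If
control forces act in the channel and $Q$ stays bounded, the mean power
of pump and control together is at least $3\nu_1V_b^2/L^2$. This is the
viscoelastic counterpart of the limit found in
Refs.~\cite{09Bew,09FSK}.

We turn now to the logarithmic law, and allow either choice of $f$.
Assume, as usual, a statistically steady state that is symmetric about
the midplane. Let $\langle\cdots\rangle$ be the average over $x$, $z$
and $t$, and put
\begin{eqnarray*}
&&V\equiv\langle U_x\rangle\,,\quad\B u\equiv\B U-V\hat{\B x}\,,
\quad S\equiv dV/dy\,,\\
&&W\equiv-\langle u_xu_y\rangle\,,\quad
K\equiv\langle|\B u|^2\rangle/2\,,\quad
\Pi\equiv\langle\C T_{xy}\rangle\ .
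\end{eqnarray*}
Until we reach the mean field model we work in wall units and omit the
superscript. The exact momentum balance is
\begin{equation}\label{MB}
\nu_0S+\Pi+W=\Sigma(y)\equiv1-y/\RE\ .
\end{equation}
The theory of Refs.~\cite{04LPPT,05BDLP} approximates $\nu_0S+\Pi$ by
$\nu S$. Its effective viscosity is
$\nu=\nu_0+C\nu_p\langle R_{yy}\rangle$ with $C$ of order unity
\cite{05BDLP,05LPPT}. We show that this approximation can be replaced
by an exact inequality.

The polymer free energy (see, e.g., \cite{07HL}) is
\[
\Psi=\frac{\nu_p}{2\tau}\big(h(\tr\B R)-\ln\det\B R\big)\,,
\qquad h'=f\ .
\]
It is bounded below, and Eqs.~(\ref{R}) and (\ref{T}) give
\[
\frac{D\Psi}{Dt}=\C T_{ij}\omega_{ij}-\epsilon_p\,,\quad
\epsilon_p\equiv\frac{\tr(\B{\C T}\B R^{-1}\B{\C T})}{2\nu_p}\ .
\]
Adding the kinetic energy and averaging, we obtain
\begin{equation}\label{FE}
V_b\ge\int_0^{\RE}\!\big(\nu_0S^2+\langle\epsilon_p\rangle
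+\nu_0\langle|\B\nabla\B u|^2\rangle\big)\,dy\ .
\end{equation}
Let $\B n\equiv\B{\C T}\hat{\B x}$. The Cauchy--Schwarz inequality in
the metric $\B R$ gives, at every point,
\[
\C T_{xy}^2=(\B n\cdot\hat{\B y})^2
\le(\B n\cdot\B R^{-1}\B n)R_{yy}\le2\nu_p\epsilon_pR_{yy}\ .
\]
A second application, to the average, gives
$\Pi^2\le2\nu_p\langle\epsilon_p\rangle\langle R_{yy}\rangle$.
Therefore
\[
\nu_0S^2+\langle\epsilon_p\rangle\ge
\nu_0S^2+\frac{\Pi^2}{2\nu_p\langle R_{yy}\rangle}
\ge\frac{(\nu_0S+\Pi)^2}{\nu_e}\,,
\]
where $\nu_e(y)\equiv\nu_0+2\nu_p\langle R_{yy}\rangle$. Together with
Eqs.~(\ref{MB}) and (\ref{FE}) this yields
\begin{equation}\label{floor}
V_b\ge\int_0^{\RE}\frac{(\Sigma-W)^2}{\nu_e}\,dy
+\nu_0\int_0^{\RE}\!\langle|\B\nabla\B u|^2\rangle\,dy\ .
\end{equation}
{\em The effective viscosity with $C=2$ thus gives a rigorous lower
bound on the flow rate.} The bound contains neither $\tau$ nor the
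spring law, and the fluctuations of $\B R$ may be arbitrarily large.

For FENE-P polymers Eq.~(\ref{floor}) closes with no further input,
since $\nu_e\le N\equiv\nu_0+2\nu_pb$. Call its two terms $D_1$ and
$D_2$. We use the near-wall estimate of the background method
\cite{95CD}: the no-slip condition implies
$|\B u|^2\le y\int_0^y|\partial_y\B u|^2dy'$, so that
$W\le K\le yD_2/2\nu_0$. Averaging $\Sigma=(\Sigma-W)+W$ over
$0<y<\delta$, with $\delta\le\RE$, gives
\[
1-\frac{\delta}{2\RE}\le\sqrt{\frac{ND_1}{\delta}}
+\frac{\delta D_2}{4\nu_0}
\le\frac{\nu_0N}{\delta^2}+\frac{\delta\,(D_1+D_2)}{4\nu_0}\ .
\]
Choose $\delta=\sqrt{3\nu_0N}$ and recall that $\nu_0\le1$ in wall
units. For all $\RE\ge\delta$ we find
\begin{equation}\label{FENE}
V_b\ge\frac{8}{3\sqrt{3\,(1+2b\nu_p/\nu_0)}}-\frac{2}{\RE}\ .
\end{equation}
{\em At large $\RE$ the friction factor of a FENE-P solution is bounded
by a constant that is independent of both the Reynolds and the
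Weissenberg numbers.} This is a bound of the kind sought in
Ref.~\cite{26Gol}, for finitely extensible polymers. It degenerates as
$b\to\infty$, and does not settle the Hookean problem posed there.

To obtain the logarithm we need information about the turbulence in the
elastic sublayer $y_1<y<y_2$, where $y_2\le\RE$. We assume that
$S\ge0$ in the lower half of the channel, and that in the sublayer
\begin{equation}\label{hyp}
\nu_e\le\kappa^2y^2S\,,\qquad W\le(y/y_2)^2\ .
\end{equation}
These are hypotheses, and they are one-sided versions of estimates made
in Ref.~\cite{04LPPT}. The first follows, with $\kappa=c/a$, if the
production $WS$ is at least the damping $\nu_e(a/y)^2K>0$ and if
$W\le c^2K$. The second follows from the coil-stretch estimate
$K=(y/\tau_p)^2$, in which $\tau_p$ is of the order of $\tau$, provided
that $y_2\le\tau_p$. Integration by parts gives
$V_b=\int_0^{\RE}\Sigma S\,dy$. Multiplying this by Eq.~(\ref{floor})
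and using the Cauchy--Schwarz inequality eliminates the unknown shear:
\begin{eqnarray*}
V_b^2&\ge&\int_{y_1}^{y_2}\!\Sigma S\,dy
\int_{y_1}^{y_2}\frac{(\Sigma-W)^2}{\kappa^2y^2S}\,dy\\
&\ge&\Big(\int_{y_1}^{y_2}\!\sqrt\Sigma\,|\Sigma-W|\,
\frac{dy}{\kappa y}\Big)^2\ .
\end{eqnarray*}
With $\xi\equiv y/y_2$ we have $1-\xi\le\Sigma\le1$, and hence
$\sqrt\Sigma\,|\Sigma-W|\ge1-3\xi/2-\xi^2$. The integration results in
\begin{equation}\label{log}
V_b\ge\kappa^{-1}\big(\ln(y_2/y_1)-2\big)\ .
\end{equation}
When $y_1$ is fixed and the sublayer fills a fixed fraction of the
channel, this reads $V_b\ge\kappa^{-1}\ln\RE-O(1)$. {\em Under these
hypotheses the full viscoelastic equations give a flow rate that grows
at least as fast as the MDR law predicts.} If the first hypothesis is
granted only for the viscosity with $C=1$, the same bound holds with
$\kappa$ replaced by $\sqrt2\kappa$. We have not replaced $\B R$ by its
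mean, taken it to be isotropic, assumed that $\Pi$ is proportional to
$S$, or discarded $W$.

Equation (\ref{floor}) also constrains the stretching without the
hypotheses (\ref{hyp}). Across any layer in which $\Sigma-W\ge1/2$ it
requires $\int dy/\nu_e\le4V_b$. If $V_b=O(\ln\RE)$ and the layer fills
a fixed fraction of the channel, no bound
$\nu_e\le\text{const}\cdot y^\alpha$ with $\alpha<1$ can hold uniformly
in $\RE$. The linear viscosity profile of Ref.~\cite{04LPPT} has the
smallest exponent that the equations permit in such a state.

It remains to ask whether a linear viscosity profile really forces the
flow onto the law (\ref{MDR}). Simulations with such profiles show drag
reduction \cite{04DA}. We can answer the question rigorously within the
mean field approximation of Ref.~\cite{04LPPT}, once the streamwise
stretching is restored. We return to dimensional variables, and read
Eq.~(\ref{R}) as a formula for $\B{\C T}$ with the prescribed tensor
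$\B R=\C R(y)\B 1+\rho(y)\hat{\B x}\hat{\B x}$. The choice made in
Ref.~\cite{04LPPT} is $\rho=0$. In $\B\nabla\cdot\B{\C T}$ the two
terms containing $d\rho/dy$ cancel, and the term with
$\B U\cdot\B\nabla\C R$ joins the pressure. We are left with
\begin{equation}\label{MF}
\frac{D\B U}{Dt}=-\B\nabla P+p'\hat{\B x}
+\B\nabla\cdot\nu(\B\omega+\B\omega^T)+\mu\,\partial_x^2\B U\,,
\end{equation}
where $\nu=\nu_0+\nu_p\C R$ and $\mu=\nu_p\rho$. Let $\nu(y)\ge\nu_1$
be Lipschitz and symmetric about the midplane; at a corner of $\nu$ we
ask only that $\B U$ be piecewise smooth with continuous gradient.
Equation (\ref{MF}) has the steady solution $V_*(y)\hat{\B x}$, with
$V_*'=p'(L-y)/\nu$. The tensor structure found in Ref.~\cite{05LPPT}
corresponds to $\rho=2(\tau V_*')^2\C R$, so that
\[
\mu\ge m(L-y)^2\,,\quad
m\equiv2\tau^2p'^2\min_y\frac{\nu-\nu_0}{\nu^2}>0\ .
\]
We show that for large $\tau$ every solution first loses its dependence
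on $x$ and then relaxes to $V_*$. The first step follows a strategy
used for flows in strong magnetic fields \cite{15GD}. The second is the
classical decay of streamwise independent disturbances \cite{76Jos}.

For a solenoidal field that vanishes on the walls, the dissipation
$\C D\equiv[\nu|\B\omega+\B\omega^T|^2]/2$ is at least
$\nu_1\|\B\nabla\B U\|^2$. Moreover, since $[\nu V_*'^2]=p'[V_*]$,
\[
p'Q=[\nu V_*'(\omega_{xy}+\omega_{yx})]
\le\tfrac12\big(p'[V_*]+\C D\big)\ .
\]
The energy balance of Eq.~(\ref{MF}) therefore implies
\begin{equation}\label{apriori}
\nu_1\int_0^t\|\B\nabla\B U\|^2dt'\le p'[V_*]\,t+\|\B U(0)\|^2\ .
\end{equation}
Write $\B U=\B U_0+\B w$, where $\B U_0$ is the average over $x$, and
let $\B G$ be the average of $\B w\B w$ over $x$. On a cross section,
with norms normalized by its area, Ladyzhenskaya's inequality
\cite{69Lad} states that
$\|g\|_{L^4}^2\le\ell\|g\|_{L^2}\|\B\nabla g\|_{L^2}$ for $g$ vanishing
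on the walls. The length $\ell$ depends only on $L$ and $L_z$.
Averaging over $x$ gives
\begin{equation}\label{G}
\|\B G\|\le\ell\,\|\B w\|\,\|\B\nabla\B w\|\ .
\end{equation}
The field $\B w$ gains energy at the rate $-[G_{ij}\partial_jU_{0i}]$,
and its streamwise wave numbers are at least $k\equiv2\pi/L_x$ in
magnitude. Hence
\begin{eqnarray*}
&&\frac12\frac{d}{dt}\|\B w\|^2+\nu_1\|\B\nabla\B w\|^2
+mk^2\|(L-y)\B w\|^2\\
&&\qquad\le\frac{\nu_1}{2}\|\B\nabla\B w\|^2
+\frac{\ell^2}{2\nu_1}\|\B\nabla\B U\|^2\|\B w\|^2\ .
\end{eqnarray*}
Integration by parts shows that
$\|\B w\|^2\le2\|(L-y)\B w\|\,\|\partial_y\B w\|$, and so
\[
\frac{d}{dt}\|\B w\|^2\le\Big(\frac{\ell^2}{\nu_1}
\|\B\nabla\B U\|^2-k\sqrt{2m\nu_1}\Big)\|\B w\|^2\ .
\]
By Eq.~(\ref{apriori}), $\|\B w\|$ decays exponentially whenever
\begin{equation}\label{cond}
k\sqrt{2m\nu_1}>\ell^2p'[V_*]/\nu_1^2\ .
\end{equation}
The left side is proportional to $\tau$, and the right side does not
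depend on it. Under this condition Eqs.~(\ref{apriori}) and (\ref{G})
make $\|\B G\|^2$ integrable in time.

Now put $\B U_0=(V_*+\theta)\hat{\B x}+\B q$, with $\B q$ in the
cross-stream plane. The field $\B q$ is solenoidal and is driven only
by $-\B\nabla\cdot\B G$. The streak $\theta$ is advected by $\B q$ and
is driven by $-\partial_jG_{xj}-q_yV_*'$. Their energy balances give
\begin{eqnarray*}
\frac{d}{dt}\|\B q\|^2+\nu_1\|\B\nabla\B q\|^2
&\le&\|\B G\|^2/\nu_1\,,\\
\frac{d}{dt}\|\theta\|^2+\nu_1\|\B\nabla\theta\|^2
&\le&c_3\big(\|\B G\|^2+\|\B q\|^2\big)\,,
\end{eqnarray*}
with a constant $c_3$. By Poincar\'e's inequality, the first line shows
that $\|\B q\|^2$ is integrable and tends to zero. The second then
shows that $\|\theta\|\to0$. {\em Under the condition (\ref{cond}),
every solution of Eq.~(\ref{MF}) converges to $V_*\hat{\B x}$ in the
mean square.} For the profile $\nu^+=\max(1,\kappa y^+)$ in the lower
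half of the channel, the limit is
\begin{equation}\label{final}
V_*^+=\frac1\kappa\ln(e\kappa y^+)-\frac{y^+}{\kappa\RE}
+\frac{1}{2\kappa^2\RE}
\end{equation}
for $\kappa^{-1}\le y^+\le\RE$. This is Eq.~(\ref{MDR}), including its
intercept, with the exact correction for finite $\RE$. The conclusion
holds for every $\kappa$ once $\tau$ is large enough. In this model,
therefore, the edge of existence of turbulence does not occur at a
universal slope.

The mechanism behind the maximum (\ref{max}) is kinematic. The fluid at
the walls stays in place while the fluid as a whole advances by $V_bs$
in a time $s$, so material lines that join the walls must lengthen.
Turbulence can redistribute this stretching, but it cannot bring its
mean square below the laminar value, and Hookean polymers dissipate in
proportion to that mean square. Shear thinning polymers escape this
argument, and laminar FENE-P flow is already faster than a Newtonian
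flow of the same total viscosity \cite{20MBS}. At large $\RE$ the exact
maximum lies far above Virk's asymptote. The asymptote can thus be an
upper limit only for a restricted class of turbulent states, and we
have not derived its measured slope $11.7$. Equations (\ref{max}),
(\ref{floor}) and (\ref{FENE}) involve no turbulence modeling, whereas
Eq.~(\ref{log}) depends on the hypotheses (\ref{hyp}). Equation
(\ref{final}) concerns a prescribed diagonal conformation tensor in a
periodic box, and the sufficient condition (\ref{cond}) demands
relaxation times far beyond the experimental ones.

We close with two uses of these results in numerical simulations. The
relations (\ref{stretch}) and (\ref{max}) must hold in any Oldroyd-B
computation, including those of elastic and elasto-inertial turbulence.
A violation would measure the effect of artificial stress diffusion, of
discretization, or of too short an average. In FENE-P computations,
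every quantity in Eqs.~(\ref{floor}) and (\ref{hyp}) is a standard
one-point statistic. Measuring $y^2S/\nu_e$ and $W$ across the elastic
sublayer would test the hypotheses behind Eq.~(\ref{log}) directly, and
would show how much of the observed drag reduction the bound accounts
for.

\end{document}
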